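\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{$\delta$-Complete Decision Procedures in Time\\ Almost Linear in $\log(1/\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of precision in $\delta$-complete decision procedures for analytic functions. For bounded SMT problems over $+$, $\times$, $\exp$ and $\sin$, we give a deterministic procedure that runs in time $2^{\mathrm{poly}(s)}k^{1+o(1)}$. Here $s$ counts the variables and atoms, and $k$ is the bit-length of $\delta$ and of the constants. With $n$ variables, subdivision gives the bound $2^{O(kn)}$ and Taylor approximation gives $k^{O(n)}$. Thus the problem is fixed-parameter tractable, with the best possible exponent of $k$. Up to a factor depending only on $s$, the procedure evaluates the functions at $(\log k)^n$ points. Sentences with arbitrary quantifier alternation are $\delta$-decided in time $2^{2^{O(s\log s)}}k^{1+o(1)}$. The results extend to all polynomial-time analytic functions, including flows of polynomial ODEs, given as advice a zero count that depends only on $s$. The exponent of $k$ is then that of a single function evaluation. No such result holds for $C^\infty$ functions unless $\mathsf{P}=\mathsf{NP}$.
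\end{abstract}

\section{Introduction}

Satisfiability over the reals is decidable for polynomial constraints. With the exponential function, decidability is known only under Schanuel's conjecture~\cite{MW}, and with sine on an unbounded domain it fails. Gao, Avigad and Clarke~\cite{GAC} got around this by relaxing the question. A \emph{$\delta$-complete} procedure reports either that a formula is unsatisfiable, or that it becomes satisfiable when every equation is allowed an error of $\delta$. They showed that such procedures exist for bounded problems over all computable functions, and that the problem is $\mathsf{NP}$-complete for the usual ones. Solvers such as dReal~\cite{dReal} and ksmt~\cite{ksmt} are built to this specification.

A $\delta$-$\mathsf{sat}$ answer says little unless $\delta$ is small, so it matters what precision costs. Let $\delta=2^{-k}$ and let $n$ be the number of variables. The procedure of~\cite{GAC} samples a grid of $2^{O(kn)}$ points. For analytic functions one can do better, by passing to Taylor polynomials of degree $O(k)$ and calling an algebraic procedure~\cite{Ren92}. This takes time $k^{O(n)}$. The bound looks like a natural barrier. The answer depends on the behavior of the functions everywhere, and an analytic function of $n$ variables needs about $k^n$ coefficients to be described to $k$ bits. For polynomials, in contrast, the number of variables does not enter the exponent of $k$~\cite{Ren92,Ren92b}.

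We show that transcendental functions behave like polynomials in this respect. There are three steps.

First, we give a solver for square systems of analytic equations. It assumes a bound on the number of solutions, and nothing about conditioning. The solver computes symmetric functions of the solutions as $n$ nested contour integrals. Ordinary quadrature would use about $k$ nodes per integral and bring back the factor $k^n$. We place the nodes adaptively around the poles, and then about $\log k$ of them suffice.

Next, we apply the solver to the bounded $\delta$-SMT problem. For a formula of size $s$ over $+,\times,\exp,\sin$, we obtain the running time
\[2^{s^{O(1)}}\,k^{1+o(1)}\qquad\text{(Theorem~\ref{main}).}\]
For a general analytic signature, $k^{1+o(1)}$ becomes the cost of one function evaluation, up to a factor $k^{o(1)}$.

Further, we remove the restriction to existential sentences. We express the value of a nested sequence of maxima and minima as a critical value of a single analytic function, and use this to compute a short list of test points for each quantifier. The dependence on $k$ is unchanged, and the dependence on $s$ becomes doubly exponential (Theorem~\ref{fo}).

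{\em Related Work.} The problems we solve were defined in~\cite{GAC} and, for arbitrary quantifiers, in~\cite{GAC2}. Polynomial-time operations on analytic functions are studied in~\cite{Ko,KST}, where the dimension is fixed. Khovanskii~\cite{Kh} bounded the number of solutions of exponential and trigonometric systems. The algorithms built on his bound either assume an oracle for satisfiability~\cite{GV} or use numerical path following~\cite{BS}. To our knowledge, no earlier procedure for these functions has a running time polynomial in $k$ with an exponent independent of $n$. Several of our ingredients are borrowed. Finding zeros by contour integrals goes back to Delves and Lyness~\cite{DL}, and residue formulas for traces are classical; they also underlie Meiburg's recent bound for the existential theory of the reals~\cite{Mei}. Our good frames are nested versions of the Weierstrass polydiscs of Binyamini and Novikov~\cite{BN}, and Lemma~\ref{refine} follows their argument. In Section~\ref{alt}, the treatment of near-critical values follows Yomdin~\cite{Yo}, and the use of convex combinations follows Barbet et al.~\cite{BDDR}.

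Section~\ref{prelim} fixes the setting and Section~\ref{solve} develops the solver. Sections~\ref{smt} and~\ref{alt} prove the two main theorems, and Section~\ref{app} gives applications.

\section{SMT with Analytic Functions}\label{prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $\|P\|_1$ for the sum of the absolute values of the coefficients of a polynomial. Constants in $O(\cdot)$ may depend on the signature and on nothing else.

\subsection{Bounded Sentences}

\begin{definition}[Analytic Signatures]
An analytic signature with exponent $\kappa\ge1$ is a finite set $\F$ of functions $f:[-1,1]^a\to\R$ such that each $f$ extends holomorphically to a complex neighborhood of its domain, where it can be evaluated to $K$ bits in time $K^\kappa(\log K)^{O(1)}$. It is \emph{elementary} if each $f$ is a term built from rational constants, $+$, $\times$, $\exp$ and $\sin$.
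\end{definition}

Elementary signatures have exponent $1$~\cite{Brent}. The flow of a polynomial ODE with rational coefficients, over a box of times and initial states on which it is defined, belongs to an analytic signature~\cite{KST}. Other bounded domains are handled by rescaling.

\begin{definition}[Bounded $\delta$-SMT~\cite{GAC}]
An instance consists of a rational $\delta\in(0,1]$ and a sentence
\[\varphi:\quad\exists^{I_1}x_1\cdots\exists^{I_n}x_n\ \bigwedge_i\bigvee_j f_{ij}(\vec y_{ij})=0.\]
Here $f_{ij}\in\F$, each $I_l\subseteq[-1,1]$ is a nonempty interval with rational endpoints, and the entries of $\vec y_{ij}$ are variables or rational constants in $[-1,1]$. The weakening $\varphi^\delta$ has the atoms $|f_{ij}(\vec y_{ij})|\le\delta$ instead. The answer $\mathsf{unsat}$ is correct if $\varphi$ is false, and $\delta$-$\mathsf{sat}$ is correct if $\varphi^\delta$ is true.
\end{definition}

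These are the uniformly bounded classes for which complexity is measured in~\cite{GAC}, with constants allowed as arguments. The \emph{size} $s$ of an instance is the number of variables plus the number of atoms. Its \emph{precision} $k\ge4$ is a bound on the bit-length of $\delta$ and of each rational number in $\varphi$.

\subsection{Counting Zeros}

We will parametrize intervals by $x=p+q\sin u$, which leads to the following class of functions on $\R^n$.

\begin{definition}[Expressions]
The \emph{basic functions} are $u_i$, $\sin u_i$, $\cos u_i$, and $(\partial^\alpha f)(y_1,\dots,y_a)$, where $f\in\F$, the derivative has order at most $2$, and $y_l=p_l+q_l\sin u_{i_l}$ with rational $p_l,q_l$ satisfying $|p_l|+|q_l|\le1$. An \emph{expression of size $S\ge 6n$} is a polynomial of degree at most $S$ in at most $S$ basic functions, with rational coefficients of absolute value at most $2^S$. Its \emph{order} is the highest order of a derivative in it.
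\end{definition}

There is a constant $\rho>0$ such that every expression of size $S$ is holomorphic and bounded by $2^{S^{O(1)}}$ on the complex $2\rho$-neighborhood of $[-S,S]^n$. Let $\Omega_S$ be the $\rho$-neighborhood. If its constants have at most $K$ bits, the expression can be evaluated on $\Omega_S$ to $K$ bits in time $2^{S^{O(1)}}K^\kappa(\log K)^{O(1)}$. Derivatives are obtained from difference quotients and Cauchy's estimates, here and below.

\begin{definition}[Zero Bound]
A holomorphic map $F:\Omega\to\C^n$ on an open set $\Omega\subseteq\C^n$ has \emph{zero bound} $N$ if for all $j\le n$, $c\in\C^j$ and complex affine subspaces $A$ of dimension $j$, the system $F_1=c_1,\dots,F_j=c_j$ has at most $N$ nonsingular solutions on $A\cap\Omega$.
\end{definition}

The same $N$ bounds the number of isolated solutions, counted with multiplicity, since a generic small change of $c$ splits them into nonsingular ones.

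\begin{proposition}\label{count}
For each $S$ there is $N_\F(S)$ that is a zero bound on $\Omega_S$ for all $n$-tuples of expressions of size $S$. If $\F$ is elementary, we can take $N_\F(S)=2^{S^{O(1)}}$.
\end{proposition}
\begin{proof}
Treat the coefficients, the constants and the subspace as parameters. The systems then fall into finitely many families definable in the real field with restricted analytic functions. In such a family, the number of connected components is uniformly bounded~\cite{vdD}.

For elementary $\F$ we use Khovanskii's theorem~\cite[\S1.4]{Kh}. It concerns $m$ equations in $m$ real unknowns that are polynomials of degree at most $D$ in the unknowns and in $O(m)$ exponentials, sines and cosines of linear forms. There are at most $2^{O(m^2)}(mD)^{O(m)}$ nonsingular solutions at which the arguments of the sines and cosines lie in $(-\pi/2,\pi/2)$.

Introduce a new unknown for each argument of $\exp$, $\sin$ and $\cos$ in our system, and pass to real and imaginary parts. This preserves nonsingularity and gives $O(S)$ real unknowns, all bounded by $O(S)$. Write each $\sin y$ and $\cos y$ as a polynomial in $\sin(y/q)$ and $\cos(y/q)$, for a sufficiently large integer $q=O(S)$. The theorem now applies with $D=S^{O(1)}$.\qed
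\end{proof}

We take $N_\F$ increasing, with $N_\F(S)\ge 2^S/\rho$. We write $M(S)$ for any bound of the form $N_\F(S^{O(1)})^{S^{O(1)}}$. For elementary signatures, $M(S)=2^{S^{O(1)}}$. For other signatures, our procedures receive the relevant value of $N_\F$ as advice.

\subsection{Other Results We Use}

\begin{proposition}\label{tools}
\begin{enumerate}
\item[(a)] \emph{(Root finding~\cite{Pan}.)} Given a monic $P$ of degree $m$ with $\|P\|_1\le2^K$, one can compute $\zeta_1,\dots,\zeta_m$ with $\|P-\prod(z-\zeta_i)\|_1\le2^{-K}$ in time $m^{O(1)}K(\log K)^{O(1)}$.
\item[(b)] \emph{(Wirtinger, Lelong; see~\cite{Chirka}.)} Let $Z$ be a complex hypersurface in a domain of $\C^m$. Its $(2m-2)$-volume is the sum, over the $m$ coordinate directions, of the integral of the number of points of $Z$ on the complex lines in that direction. A ball of radius $\sigma$ in the domain, centered on $Z$, contains volume at least $\pi^{m-1}\sigma^{2m-2}/(m-1)!$ of $Z$.
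\item[(c)] \emph{(Roadmaps~\cite[Ch.~16]{BPR}.)} Let $A\subseteq\R^n$ be defined by two polynomial inequalities of degree at most $d$, where $d\ge2$. Two points in the same connected component of $A$ are joined in $A$ by a path made of $d^{n^{O(1)}}$ algebraic arcs of degree $d^{n^{O(1)}}$.
\end{enumerate}
\end{proposition}

We also use the continuity of roots. If $P$ is monic of degree $m$ with its zeros in the unit disc, an error $\eps\le4^{-m}$ in $\|\cdot\|_1$ moves the zeros by $O(m\eps^{1/m})$.

\section{Solving Analytic Equations}\label{solve}

In this section $\Omega$ is the complex $1$-neighborhood of a cube $[-r,r]^n$. The map $F:\Omega\to\C^n$ is holomorphic, satisfies $|F_i|\le1$, and has zero bound $N\ge\max(2^n,r)$. It is given by an evaluation oracle. The number $\gamma\le1/100$ is a power of $2$ with $1/\gamma=N^{O(1)}$, fixed in Lemma~\ref{refine}.

\subsection{Quadrature with Few Nodes}

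\begin{lemma}[Quadrature]\label{quad}
Let $H$ and $R$ be holomorphic near the disc $|z|\le3/2$ and bounded there by $2^K$, where $K\ge2$. Suppose that $R$ has no zero with $\big||z|-1\big|\le\gamma$, that it has at most $N$ zeros in the unit disc, counted with multiplicity, and that $|R(z_0)|\ge2^{-K}$ for some $|z_0|\le1$.
\begin{enumerate}
\item[(a)] On the unit circle, $|R|\ge2^{-N^{O(1)}K}$.
\item[(b)] The integral $I=\frac1{2\pi i}\oint_{|z|=1}\frac HR\,dz$ can be computed to within $2^{-K}$ from $N^{O(1)}\log K$ values of $H$ and $R$, taken to $N^{O(1)}K$ bits at points with $|z|\le5/4$. The remaining work takes time $N^{O(1)}K(\log K)^{O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=PU$, where $P$ is monic of degree $m\le N$ and its zeros are those of $R$ in the unit disc. We have $|P|\ge\gamma^N$ on the circles of radius $1$ and $1+\gamma$. So $|U|\le2^K\gamma^{-N}$ for $|z|\le1+\gamma$, while $|U(z_0)|\ge2^{-K-N}$. The function $\log(2^K\gamma^{-N}/|U|)$ is harmonic and nonnegative on this disc. Harnack's inequality and the gradient estimate for such functions give
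\begin{equation}\label{harnack}
\big|\log|U|\big|\le N^{O(1)}K,\qquad |U'/U|\le N^{O(1)}K\qquad(|z|\le1+\gamma/2).
\end{equation}
This proves (a). It also shows that $|R'/R|\le N^{O(1)}K$ when $\big||z|-1\big|\le\gamma/2$.

For (b), we first compute $P$. The power sums of its zeros $\alpha$ are
\[p_e=\sum_\alpha\alpha^e=\frac1{2\pi i}\oint z^e\frac{R'}{R}\,dz\qquad(0\le e\le N).\]
Newton's identities convert them to coefficients, magnifying errors by at most $2^{N^{O(1)}}$. Fix $B=2^{N^{O(1)}}K$, large enough for the estimates below. Note that $\log B\le N^{O(1)}\log K$.

\emph{Start.} With $q$ equally spaced nodes on the unit circle, the trapezoidal rule gives $p_e$ with error at most $B(1+\gamma/2)^{-q}$. So $q=N^{O(1)}\log K$ nodes determine $m=p_0$ and a monic $\tilde P$ of degree $m$ with $\|\tilde P-P\|_1\le B^{-4}$. If $m=0$ then $I=0$, so assume $m\ge1$.

\emph{Iteration.} Suppose $\|\tilde P-P\|_1\le\eps\le B^{-4}$. Factor $\tilde P^4-\eps^2$ approximately, and move the roots slightly apart. This gives $W=\prod_{i=1}^{4m}(z-\zeta_i)$ with
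\[\|W-(\tilde P^4-\eps^2)\|_1\le\eps^4,\qquad|\zeta_i-\zeta_j|\ge2^{-N^{O(1)}}\eps^4\quad(i\ne j).\]
On the unit circle, $|W-P^4|<\gamma^{4N}/2\le|P|^4/2$. Hence $|W|\ge\gamma^{4N}/2$ there, and all $\zeta_i$ lie in the unit disc by Rouch\'e's theorem. At the nodes we have $|P(\zeta_i)|\ge\eps^{1/2}/2$. At a zero $\alpha$ of $P$ we have $|\tilde P(\alpha)|\le\eps$, so $|W(\alpha)+\eps^2|\le2\eps^4$. The residue theorem gives
\[\sum_\alpha\frac{\alpha^e}{W(\alpha)}+\sum_i\frac{\zeta_i^e\,R'(\zeta_i)}{R(\zeta_i)W'(\zeta_i)}=\frac1{2\pi i}\oint\frac{z^eR'}{RW}\,dz,\]
and the right side is bounded by $2^{N^{O(1)}}K$. Multiplying by $\eps^2$, we find
\[\Big|\,p_e-\eps^2\sum_i\frac{\zeta_i^e\,R'(\zeta_i)}{R(\zeta_i)W'(\zeta_i)}\Big|\le B\eps^2.\]
This yields a new $\tilde P$ with error at most $B^2\eps^2\le\eps^{3/2}$. The step uses $O(N)$ evaluations. By (\ref{harnack}) and the choice of nodes, its denominators are at least $2^{-N^{O(1)}(K+\log(1/\eps))}$, so $N^{O(1)}(K+\log(1/\eps))$ bits suffice. After $O(\log(NK))$ steps we know $P$ to any prescribed $N^{O(1)}K$ bits.

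\emph{The integral.} Let $\sigma=2^{-N^{O(1)}K}$ be sufficiently small. From an accurate enough $\tilde P$, locate the zeros of $P$ to within $\sigma/(100N)$. For each zero, choose a node $\zeta_i$ within $\sigma$ of it, at distance at least $\sigma/(100N)$ from all zeros and all other nodes. A greedy choice along a segment achieves this. Let $W=\prod_{i=1}^m(z-\zeta_i)$. By (\ref{harnack}), the holomorphic function $H/U=HP/R$ is bounded by $2^{N^{O(1)}K}$ on the closed unit disc. Therefore
\[\Big|\,I-\sum_i\frac{H(\zeta_i)P(\zeta_i)}{R(\zeta_i)W'(\zeta_i)}\Big|=\Big|\frac1{2\pi i}\oint\frac HU\Big(\frac1P-\frac1W\Big)dz\Big|\le2^{-K-1}.\]
The sum can be evaluated with $N^{O(1)}K$ bits. Proposition~\ref{tools}(a) and fast multiplication give the time bound.\qed
\end{proof}

\subsection{Iterated Residues}

We now reduce a system of equations to one-dimensional integrals of this kind.

\begin{definition}[Frames]
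A \emph{frame} is a point $a\in[-r,r]^n$ and a basis $v_1,\dots,v_n$ of $\C^n$ such that $x=a+\sum z_lv_l$ lies in $\Omega$ whenever $\|z\|\le3$. Given $c$ with $\|c\|<1$, let
\[E_i(z)=F_i(x)-c_i,\qquad J_j=\det(\partial E_i/\partial z_l)_{i,l\le j},\qquad J_0=1.\]
The frame is \emph{$j$-good} if, for each $i\le j$, the functions $E_1,\dots,E_i$ have no common zero with
\[|z_l|\le1\ \ (l<i),\qquad\big||z_i|-1\big|\le\gamma,\qquad|z_l|\le2\ \ (l>i).\]
\end{definition}

Being $j$-good depends only on $c_1,\dots,c_j$ among the entries of $c$, and it survives small changes of $c$. Consider a $j$-good frame and a point $b=(z_{j+1},\dots,z_n)$ with $\|b\|<2$. Let $Z_j(b)$ be the set of common zeros of $E_1,\dots,E_j$ above $b$ with $|z_1|,\dots,|z_j|<1$. There are no zeros on the boundary of this polydisc. So $Z_j(b)$ is a compact analytic set, and hence finite. Counted with multiplicity, it varies continuously with $b$ and $c$, and has a constant number $m_j\le N$ of points. For $j=0$ it is the single point $b$.

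For a $(j-1)$-good frame, put $m=m_{j-1}$ and define
\begin{equation}\label{char}
\prod_{p\in Z_{j-1}(z_j,b)}(X-E_j(p))=\sum_{e=0}^m\chi_e(z_j,b)X^{m-e},\qquad R_j=\chi_m.
\end{equation}
Thus $R_j$ vanishes exactly when $E_j$ has a zero in $Z_{j-1}(z_j,b)$. Also $|R_j|\le2^N$.

\begin{lemma}[Iterated Residues]\label{res}
For a $j$-good frame and $h$ holomorphic near $\|z\|\le2$, there is a function $T_j[h](b)$, holomorphic in $b$ and $c$, such that
\begin{equation}\label{sum}
T_j[h](b)=\sum_{p\in Z_j(b)}\frac{h(p)}{J_j(p)}
\end{equation}
whenever $J_j$ has no zero on $Z_j(b)$. We have $T_0[h]=h$, and for $j\ge1$,
\begin{equation}\label{rec}
T_j[h](b)=\frac1{2\pi i}\oint_{|z_j|=1}\frac{H}{R_j}\,dz_j,\qquad H=-\sum_{e=0}^{m-1}\chi_{m-1-e}\,T_{j-1}[hE_j^e].
\end{equation}
Moreover, $R_j(\cdot,b)$ has $m_j$ zeros in the unit disc.
\end{lemma}

By continuity, (\ref{sum}) implies that $T_j[J_jh](b)$ is the sum of $h$ over $Z_j(b)$, with multiplicities, for every $b$. In particular, the $\chi_e$ in (\ref{char}) are obtained by Newton's identities from the power sums $T_{j-1}[J_{j-1}E_j^e]$. They are therefore holomorphic.

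\begin{proof}
We use induction on $j$, allowing $h$ to depend holomorphically on $c$. Since the frame is $j$-good, $R_j\ne0$ for $|z_j|=1$. So (\ref{rec}) defines a holomorphic function. By Sard's theorem and continuity, it suffices to prove the claims for almost all $(b,c)$.

The product of $J_{j-1}$ over $Z_{j-1}(z_j,b)$ is holomorphic in $(z_j,b,c)$, and is not identically zero by Sard's theorem. So for almost all $(b,c_1,\dots,c_{j-1})$, it vanishes at only finitely many $z_j$ in the closed unit disc. Generically, $c_j$ is such that $R_j$ is nonzero at these points, and $J_j$ has no zero on $Z_j(b)$.

Near a zero of $R_j(\cdot,b)$, the set $Z_{j-1}(z_j,b)$ then consists of $m$ holomorphic branches $p(z_j)$. Each $E_j(p)$ is a root of (\ref{char}), so
\[\frac1{E_j(p)}=-\frac1{R_j}\sum_{e=0}^{m-1}\chi_{m-1-e}E_j(p)^e,\qquad\text{and hence}\qquad\frac H{R_j}=\sum_p\frac{h(p)}{E_j(p)J_{j-1}(p)}.\]
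Along a branch, $dE_j/dz_j=J_j/J_{j-1}$. Thus each point $p\in Z_j(b)$ contributes a simple zero to $R_j$ and the residue $h(p)/J_j(p)$ to the integral.\qed
\end{proof}

\subsection{Finding Good Frames}

Good frames can be found by exhaustive search in a set that does not depend on $k$. Let $u=(u_j,\dots,u_n)$ have entries in $\gamma\mathbb{Z}[i]$, with $1/4\le\|u\|\le1/2$. The \emph{$j$-refinement} of a frame by $u$ replaces $v_j,\dots,v_n$ with the vector $\sum u_lv_l$, followed by the vectors $\gamma v_l$ for all $l\ge j$ except the first at which $|u_l|$ is maximal. A $j$-refinement of a $(j-1)$-good frame is $(j-1)$-good, since it only shrinks the range of the last $n-j+1$ coordinates.

\begin{lemma}[Refinement]\label{refine}
For a suitable $\gamma=N^{-O(1)}$, every $(j-1)$-good frame with $R_j\not\equiv0$ has a $j$-good $j$-refinement.
\end{lemma}
\begin{proof}
Let $m=n-j+1$, and let $Z$ be the zero set of $R_j$ in the polydisc $\|y\|<2$ of $\C^m$. Consider a complex line on which $R_j$ is not identically zero. Each zero on it gives an isolated solution of $E_1=\dots=E_j=0$ on the $j$-dimensional affine space above the line. So there are at most $N$ such zeros. By Proposition~\ref{tools}(b), $Z$ has volume at most $mN(4\pi)^{m-1}$.

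Let $\sigma\le1/4$. Take a maximal $2\sigma$-separated subset of $Z\cap\{\|y\|\le3/2\}$. By the lower bound in Proposition~\ref{tools}(b), it has at most $m!\,N4^{m}\sigma^{2-2m}$ points. The balls of radius $4\sigma$ around them cover all $y$ with $\|y\|\le1$ that are within $2\sigma$ of $Z$. Those $y$ therefore have total volume at most $N(64\pi)^m\sigma^2=N^{O(1)}\sigma^2$.

Call $u$ bad if the circle $\{e^{i\theta}u\}$ comes within $\sigma$ of $Z$. In that case, one of $O(\sqrt m/\sigma)$ equally spaced rotations of $u$ is within $2\sigma$ of $Z$. So the bad $u$ with $\|u\|\le1$ have volume at most $N^{O(1)}\sigma$. For a suitable $\sigma=N^{-O(1)}$, some $u$ with $0.3\le\|u\|\le0.45$ is not bad.

Choose $\gamma<\sigma/(4\sqrt n)$, round $u$ to the grid, and refine by the result. A point whose new coordinates satisfy $\big||z_j|-1\big|\le\gamma$ and $|z_l|\le2$ for $l>j$ is within $4\gamma\sqrt m<\sigma$ of the circle. So $R_j$ does not vanish there.\qed
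\end{proof}

\begin{theorem}[Solver]\label{solver}
Given $k\ge4$, one can compute a list of $N^{O(n^3)}$ points of $\R^n$ with the following property. There is $c\in\R^n$ with $|c|\le2^{-k}$ such that every solution of $F(x)=c$ in $[-r,r]^n$ is within $2^{-k}$ of a listed point. The algorithm evaluates $F$ at $N^{O(n^3)}(\log k)^n$ points, to $N^{O(n)}k$ bits. Its remaining work takes time $N^{O(n^3)}k(\log k)^{O(n)}$.
\end{theorem}
\begin{proof}
\emph{The search space.} Start from the frames with $v_l=e_l/(4n)$ and with center $a$ on a grid of mesh $N^{-O(n)}$ in the cube. Apply a $1$-refinement, then a $2$-refinement, and so on up to $n$, in all possible ways. Let $\mathcal A$ be the set of all frames that occur; it has $N^{O(n^2)}$ elements. The inverse of each basis matrix has norm $N^{O(n)}$. So if the mesh is fine enough, every point of the cube has coordinates $\|z\|<1$ in all frames centered at the nearest grid point.

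Let $A=N|\mathcal A|+1$, and let $\eta$ be the largest power of $2$ below $2^{-k}/(An)$. Then $\log(1/\eta)\le N^{O(1)}k$. The algorithm tries all frames in $\mathcal A$ and all $c\in\{\eta,2\eta,\dots,A\eta\}^n$.

\emph{A successful choice.} Suppose $c_1,\dots,c_{j-1}$ have been chosen. Each $(j-1)$-good frame in $\mathcal A$ gives at most $N$ values of $F_j$ on $Z_{j-1}(0)$. Each value is at distance less than $\eta/2$ from at most one multiple of $\eta$. So we can choose $c_j$ at distance at least $\eta/2$ from all of them. Then every $(j-1)$-good frame in $\mathcal A$ satisfies
\begin{equation}\label{lower}
|R_j(0)|\ge(\eta/2)^N.
\end{equation}
Fix this $c$. By Lemma~\ref{refine} and induction on $j$, each grid point is the center of an $n$-good frame in $\mathcal A$. We analyze the computation for such a frame.

\emph{A lower bound.} By (\ref{lower}) and Lemma~\ref{quad}(a), we have $|R_j(1,0)|\ge2^{-N^{O(1)}k}$. The function $b\mapsto R_j(1,b)$ has no zeros for $\|b\|<2$ and is bounded by $2^N$. Harnack's inequality on the complex line through $0$ and $b$ gives
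\begin{equation}\label{lower2}
|R_j(1,b)|\ge2^{-N^{O(1)}k}\qquad(\|b\|\le3/2).
\end{equation}

\emph{The recursion.} We compute $T_n[J_nz_i^e]$ for $i\le n$ and $e\le N$ by unfolding (\ref{rec}). Each $h$ that occurs is a product of one Jacobian and of powers of $z_i,E_1,\dots,E_n$ with exponents at most $N$. So $|h|\le2^{N^{O(1)}}$ for $\|z\|\le2$. By (\ref{rec}), (\ref{lower2}) and Lemma~\ref{quad}(a), induction gives $|T_j[h](b)|\le2^{N^{O(j)}k}$ for $\|b\|\le3/2$.

Lemma~\ref{quad}(b) therefore applies to (\ref{rec}), with $z_0=1$, for every $K\ge N^{O(n)}k$. One value of $H$ and $R_j$ needs $O(N)$ values of functions $T_{j-1}[\cdot]$; the integer $m_{j-1}$ is $T_{j-1}[J_{j-1}]$. So a value of $T_j[h]$ to $K$ bits is obtained from $N^{O(1)}\log K$ values of functions $T_{j-1}[\cdot]$ to $N^{O(1)}K$ bits. Over $n$ levels the precision stays below $N^{O(n)}k$, and the recursion has $N^{O(n)}(\log k)^n$ leaves. Each leaf takes $O(n)$ evaluations of $F$.

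\emph{The output.} The numbers $T_n[J_nz_i^e]$ are the power sums of the $i$-th coordinates of the solutions with $\|z\|<1$. Newton's identities and Proposition~\ref{tools}(a) recover these coordinates to $k+O(\log n)$ bits. We list the real parts of the at most $N^n$ points $x$ obtained by combining one value for each coordinate.

The algorithm does not test whether a choice is successful. It abandons any run that exceeds the bounds above or divides by zero. Unsuccessful runs can only add points to the list.\qed
\end{proof}

\section{The Bounded $\delta$-SMT Problem}\label{smt}

The solver handles a slightly perturbed system. This is enough to find local minima of a slightly perturbed objective. In the next two sections, the constants in an expression have at most $k$ bits.

\begin{lemma}[Sampling]\label{sample}
Let $G\ge0$ be an expression on $\R^n$ of size $S$ and order at most $1$, and let $\eta=2^{-k}$. In time $M(S)k^\kappa(\log k)^{O(n)}$ one can compute a list of $M(S)$ points with the following property. Every $u^*\in[-4,4]^n$ with $G(u^*)\le\eta$ is joined, by a path in
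\[\{u:\ |u|\le6\sqrt n,\ \ G(u)\le28n\eta\},\]
to a point within $\eta$ of a listed point.
\end{lemma}
\begin{proof}
Let $\tilde G=G+\eta|u|^2$. The entries of $\nabla\tilde G$ are expressions of size $S^{O(1)}$. Rescale the variables by $\rho$ and the values by $2^{S^{O(1)}}$, and apply Theorem~\ref{solver} with precision $k+S^{O(1)}$. We get a list that approximates, to within $\eta$, all solutions of $\nabla\tilde G=c$ in $[-S,S]^n$, for some real $c$ with $|c|\le\eta$.

At $u^*$, the function $\tilde G-c\cdot u$ is at most $\eta(1+16n+4\sqrt n)<22n\eta$. Let $C$ be the connected component of the open set $\{\tilde G-c\cdot u<22n\eta\}$ that contains $u^*$. On $C$ we have $|u|^2-|u|<22n$, because $G\ge0$. Hence $|u|\le6\sqrt n$ and $G\le28n\eta$ on $C$. The minimum of $\tilde G-c\cdot u$ over the closure of $C$ is attained inside $C$, at a solution of $\nabla\tilde G=c$.\qed
\end{proof}

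\begin{theorem}[Complexity of $\delta$-SMT]\label{main}
Let $\F$ be an analytic signature with exponent $\kappa$. The bounded $\delta$-SMT problem with $n$ variables, size $s$ and precision $k$ can be solved deterministically in time
\[M(s)\,k^{\kappa+o(1)},\]
using $M(s)(\log k)^n$ evaluations of functions in $\F$. The $o(1)$ term does not depend on $s$. If $\F$ is elementary, no advice is needed and the time is $2^{s^{O(1)}}k^{1+o(1)}$.
\end{theorem}
\begin{proof}
Substitute $x_l=p_l+q_l\sin u_l$, so that $x_l$ ranges over the closure of $I_l$. Put
\[G(u)=\sum_i\prod_jf_{ij}(\vec y_{ij})^2,\qquad\tau=(\delta/2)^{2s}.\]
This is an expression of size $O(s)$. Apply Lemma~\ref{sample} with precision $s^{O(1)}k$, and evaluate $G$ at the listed points with error at most $\tau/4$. Answer $\delta$-$\mathsf{sat}$ if some computed value is at most $\tau/2$, and $\mathsf{unsat}$ otherwise.

If $\varphi$ is true, then $G$ has a zero in $[-4,4]^n$. The Lipschitz constant of $G$ is $2^{s^{O(1)}}$, so with a suitable precision some listed point has $G\le\tau/4$. The answer is then $\delta$-$\mathsf{sat}$. Thus an $\mathsf{unsat}$ answer is correct.

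If the answer is $\delta$-$\mathsf{sat}$, then $G\le\tau$ at some point. There each clause has an atom with $|f_{ij}|\le\delta/2$. This point lies in the closure of $I_1\times\dots\times I_n$, so $\varphi^\delta$ is true by continuity.

Finally, $n\log\log k\le n^2+(\log\log k)^2$. Hence $(\log k)^{O(n)}\le2^{O(n^2)}k^{o(1)}$.\qed
\end{proof}

The bit-length of the numbers accounts for almost all of this time. If we count arithmetic operations, the dependence on $\delta$ drops by another exponential.

\begin{corollary}
Fix an elementary signature and a size $s$. The bounded $\delta$-SMT problem can be solved with $(\log k)^{O(1)}$ arithmetic operations and comparisons. In particular, for $\delta=2^{-2^m}$ with $m$ given in unary, it can be solved in polynomial time with a $\mathrm{PosSLP}$ oracle.
\end{corollary}
\begin{proof}
Run the procedure in exact arithmetic, without rounding. It makes $(\log k)^{O(1)}$ steps. Each is an arithmetic operation, a comparison, an evaluation of $\exp$ or $\sin$, or an approximate factorization of a polynomial of bounded degree. The last two are needed to $O(k)$ bits, and take $(\log k)^{O(1)}$ arithmetic operations by~\cite{Brent} and~\cite{Ren87}. The required powers of $2$ are built by repeated squaring. Polynomially many such operations can be simulated with a $\mathrm{PosSLP}$ oracle~\cite{ABKM}.\qed
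\end{proof}

\begin{remark}[Optimality]
The exponent $1$ cannot be lowered, since the answer can depend on the last bits of the constants. The dependence on $s$ cannot be polynomial unless $\mathsf P=\mathsf{NP}$~\cite{GAC}. Analyticity cannot be weakened to smoothness either. Suppose that one-variable instances $\exists^{[0,b]}x\ (f(x)-t=0)$ could be solved in time $k^{O(1)}$ for every polynomial-time $C^\infty$ function $f$. Binary search on $t$ would then compute $\max_{[0,b]}f$ in polynomial time, which implies $\mathsf P=\mathsf{NP}$~\cite[Thm.~3.7]{Ko}.
\end{remark}

\section{$\delta$-Decisions with Quantifier Alternation}\label{alt}

Following~\cite{GAC2}, we now consider sentences
\[\varphi:\quad Q_1^{I_1}x_1\cdots Q_n^{I_n}x_n\ \psi,\qquad Q_l\in\{\exists,\forall\},\]
where $\psi$ is built with $\wedge$ and $\vee$ from atoms $\pm f(\vec y)\ge0$ and $\pm f(\vec y)>0$. Intervals, arguments, size and precision are as before. The weakening $\varphi^\delta$ replaces each right side by $-\delta$. The task is to report correctly either that $\varphi$ is false or that $\varphi^\delta$ is true.

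The \emph{value} $v(\varphi)$ is obtained by reading an atom as its left side, $\vee$ and $\exists$ as maxima, and $\wedge$ and $\forall$ as minima, over the closed intervals. If $\varphi$ is true, then $v(\varphi)\ge0$. If $v(\varphi)>-\delta$, then $\varphi^\delta$ is true.

\subsection{Critical Values}

\begin{lemma}[Near-Critical Values]\label{crit}
Let $L$ be an expression on $\R^n$ of size $S$ and order $0$. Given $k$, one can compute $k'=2k+S^{O(1)}$ and a list of $M(S)$ points in time $M(S)k^{\kappa+o(1)}$, with the following property. If $u^*\in[-4,4]^n$ and $|\nabla L(u^*)|\le2^{-k'}$, then $L(u^*)$ is within $2^{-k}$ of the value of $L$ at a listed point.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{sample} to $G=|\nabla L|^2$ with precision $2k'$, and discard listed points outside $[-S-1,S+1]^n$. Let $u'$ be the endpoint of the path from $u^*$. It suffices to show that $|L(u^*)-L(u')|\le2^{-k-1}$.

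The function $L$ is holomorphic and bounded by $2^{S^{O(1)}}$ on $\Omega_S$. So truncating its Chebyshev expansion gives a polynomial $\tilde L$ of degree $d=S^{O(1)}k'$ that approximates $L$ and $\nabla L$ on $[-S,S]^n$ to within $2^{-k'}$. This polynomial is used only in the analysis. The points $u^*$ and $u'$ lie in the same connected component of
\[\{u:\ |u|^2\le36n,\ \ |\nabla\tilde L(u)|^2\le49n\cdot4^{-k'}\}.\]
By Proposition~\ref{tools}(c), they are joined in this set by a path of length $d^{n^{O(1)}}$, since a bounded arc has length at most its degree times $n^{O(1)}$. Therefore $|L(u^*)-L(u')|\le d^{n^{O(1)}}2^{-k'}$. This is at most $2^{-k-1}$ for a suitable $k'=2k+S^{O(1)}$.\qed
\end{proof}

Substitute $x_l=p_l+q_l\sin u_l$ as before. The value of a subformula is then a periodic Lipschitz function $g$ of its free variables. We write $\partial g(u)$ for its Clarke gradient~\cite{Cl}, the convex hull of all limits of gradients at nearby points of differentiability. This set is nonempty, and its graph is closed.

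\begin{lemma}[Smooth Representation]\label{lag}
For each subformula, with value $g(u)$, one can construct an expression $L(u,w)$ of order $0$ and size $2^{O(s\log s)}$, which is $2\pi$-periodic in every variable and has the following property. For all $u$ and $\xi\in\partial g(u)$, there is $w$ with
\[L(u,w)=g(u),\qquad\nabla_uL(u,w)=\xi,\qquad\nabla_wL(u,w)=0.\]
\end{lemma}
\begin{proof}
For an atom take $L=g$. For the inductive steps, let $\lambda_1(\theta),\dots,\lambda_r(\theta)$ be the squares of the coordinates of a unit vector in spherical coordinates $\theta$. They range over the whole simplex. The \emph{mixture} of $L_1,\dots,L_r$ is
\[L=\sum_i\lambda_i(\theta)L_i(u,w_i),\qquad w=(\theta,w_1,\dots,w_r).\]
Suppose that $L_i(u,w_i)=g(u)$ and $\nabla_{w_i}L_i=0$ for every $i$ with $\lambda_i>0$. Then $L=g(u)$, $\nabla_uL=\sum\lambda_i\nabla_uL_i$, and $\nabla_{w_i}L=0$ for all $i$. Since $\nabla\lambda_i=0$ wherever $\lambda_i=0$, we also have $\nabla_\theta L=g(u)\nabla\sum\lambda_i=0$.

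If $g$ is the maximum or minimum of $g_1$ and $g_2$, then each $\xi\in\partial g(u)$ is a convex combination of elements of those $\partial g_i(u)$ with $g_i(u)=g(u)$~\cite[Prop.~2.3.12]{Cl}. So the mixture of the two expressions works.

Now let $g(u)=\max_yg_1(u,y)$; minima are symmetric. Let $D(u)$ be the set of $\xi$ such that $(\xi,0)\in\partial g_1(u,y)$ for some maximizer $y$. Suppose $g$ is differentiable at $u$, and $y$ is a maximizer. For all $(u',y')$,
\[g_1(u',y')\le g(u')=g_1(u,y)+\nabla g(u)\cdot(u'-u)+o(|u'-u|).\]
It follows that $(\nabla g(u),0)\in\partial g_1(u,y)$, so $\nabla g(u)\in D(u)$. By periodicity in $y$, the graph of $D$ is closed. Hence $\partial g(u)$ lies in the convex hull of $D(u)$ for every $u$. By Carath\'eodory's theorem, $n+1$ elements of $D(u)$ suffice for each $\xi$. So we take the mixture of $n+1$ copies of the expression for $g_1$, each with its own copy of $y$ among the variables $w$.

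The matrix needs size $O(s)$. Each quantifier multiplies the size by $O(n)$.\qed
\end{proof}

\subsection{The Decision Procedure}

\begin{theorem}[Complexity with Alternation]\label{fo}
Let $\F$ be an analytic signature with exponent $\kappa$. Bounded first-order sentences of size $s$ and precision $k$ can be $\delta$-decided deterministically in time $M(2^{O(s\log s)})\,k^{\kappa+o(1)}$. If $\F$ is elementary, no advice is needed and the time is $2^{2^{O(s\log s)}}k^{1+o(1)}$.
\end{theorem}
\begin{proof}
Let $t=-\delta/2$. We describe a procedure $\mathrm{Test}(\varphi,\eps)$ that answers ``high'' if $v(\varphi)\ge t+\eps$ and ``low'' if $v(\varphi)\le t-\eps$. With $\eps=\delta/2$, ``high'' implies that $\varphi^\delta$ is true and ``low'' implies that $\varphi$ is false. If $\varphi$ has no quantifiers, we evaluate it numerically.

Let $\varphi=\exists^Ix\,\varphi_1(x)$. We will compute a list of rational \emph{test points} in the closure of $I$ such that
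\begin{equation}\label{test}
v(\varphi)\ge t+\eps\quad\Longrightarrow\quad v(\varphi_1(x))\ge t+\eps/2\ \text{ for some test point }x.
\end{equation}
We answer ``high'' exactly when $\mathrm{Test}(\varphi_1(x),\eps/2)$ does so for some test point. This is correct by (\ref{test}), and because $v(\varphi_1(x))\le v(\varphi)$ for all $x$. A universal quantifier is treated symmetrically.

Let $g(u)=v(\varphi_1(p+q\sin u))$, and let $L(u,w)$ be its expression from Lemma~\ref{lag}, of size $S=2^{O(s\log s)}$. The list in Lemma~\ref{crit} has length $M(S)$, whatever the accuracy. Apply that lemma to $L$ with accuracy $\eps/(100M(S))$. We can then choose a rational $t'\in[t+3\eps/4,\,t+\eps]$ that avoids all the near-critical values. That is, with $\eta=2^{-k'}$,
\begin{equation}\label{regular}
L(u,w)=t'\quad\Longrightarrow\quad|\nabla L(u,w)|>\eta.
\end{equation}
This holds for all real $(u,w)$ by periodicity.

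Now apply Lemma~\ref{crit} to
\[\Lambda(u,w,\mu)=\eta u+\mu\,(L(u,w)-t'),\]
with accuracy $\eta\eps/C$ for a large constant $C$. Divide the values of $\Lambda$ at the listed points by $\eta$, and add the number $0$. The test points are rational approximations of $p+q\sin u$, to within $\eps/C$, for the resulting numbers $u$.

To prove (\ref{test}), suppose $\max g\ge t+\eps$. If $g(0)\ge t'$, take $u_0=0$. Otherwise $g(u_0)=t'$ for some $u_0\in[-4,4]$. Pick $\xi\in\partial g(u_0)$. Lemma~\ref{lag} gives $w$, which we may take with entries in $[-4,4]$, such that
\[L(u_0,w)=t',\qquad\partial_uL(u_0,w)=\xi,\qquad\nabla_wL(u_0,w)=0.\]
By (\ref{regular}), $|\xi|>\eta$. So $(u_0,w,-\eta/\xi)$ is a critical point of $\Lambda$ in the cube, with critical value $\eta u_0$. In both cases some test point is within $O(\eps/C)$ of $p+q\sin u_0$. The function $x\mapsto v(\varphi_1(x))$ has Lipschitz constant $O(1)$, so its value there is at least $t'-\eps/4\ge t+\eps/2$.

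The recursion has depth $n$ and branching $M(S)$. Throughout, $\eps\ge2^{-n-1}\delta$, so the test points can be rounded to $O(k+n)$ bits. Each call uses Lemma~\ref{crit} twice, with precision $M(S)k$. This gives the stated time.\qed
\end{proof}

\section{Applications}\label{app}

\paragraph{Bounded Model Checking.} Consider a hybrid system whose flows and guards belong to an analytic signature. Unrolling it to depth $m$ gives a formula of size $O(m)$. By Theorem~\ref{main}, checking it against perturbations of size $2^{-k}$ takes time $M(m)k^{\kappa+o(1)}$. The exponent depends on the system but not on the depth, whereas Taylor approximation gives an exponent that grows with $m$.

\paragraph{Theorem Proving.} Let $\varphi$ be an elementary existential sentence such that $\varphi^\mu$ is false for some unknown margin $\mu>0$. Run the procedure with $\delta=2^{-2},2^{-4},2^{-8},\dots$ until it answers $\mathsf{unsat}$. This refutes $\varphi$ in time $2^{s^{O(1)}}(k_0+\log(1/\mu))^{1+o(1)}$, where $k_0$ bounds the bit-length of the constants. A tight inequality therefore costs time almost linear in the number of digits by which it is tight.

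\paragraph{Optimization and Synthesis.} After the substitution $x=p+q\sin u$, the minimum of a function over a box is a critical value. The least value on the list of Lemma~\ref{crit} thus gives the global minimum of an elementary expression to $k$ bits in time $2^{S^{O(1)}}k^{1+o(1)}$, without any nondegeneracy assumption. Theorem~\ref{fo} covers $\exists\forall$ problems, such as the search for the parameters of an invariant or a controller.

\section{Conclusion}

For analytic functions, precision and formula size contribute separate factors to the cost of a $\delta$-decision. Up to a factor $k^{o(1)}$ and a factor depending on the size, deciding a bounded sentence costs no more than evaluating its functions once. This holds for existential sentences and under arbitrary quantifier alternation.

The results have three limits. The factor depending on the size is large, so our procedure improves on Taylor approximation only when $k$ is large compared with $s$; we make no claim of practical speed. For non-elementary signatures, such as flows of nonlinear ODEs, the zero bound exists but we do not show how to compute it. Finally, exact decidability for $\exp$ and restricted $\sin$ remains open. For a fixed elementary signature, we leave open whether the existential bound can be brought down to $2^{O(s\log s)}k^{1+o(1)}$.

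\begin{thebibliography}{99}
\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.}, 38, 2009.
\bibitem{BDDR} L.~Barbet, M.~Dambrine, A.~Daniilidis, and L.~Rifford. Sard theorems for Lipschitz functions and applications in optimization. \emph{Israel J. Math.}, 212, 2016.
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{BS} D.~J. Bates and F.~Sottile. Khovanskii--Rolle continuation for real solutions. \emph{Found. Comput. Math.}, 11, 2011.
\bibitem{BN} G.~Binyamini and D.~Novikov. Wilkie's conjecture for restricted elementary functions. \emph{Ann. of Math.}, 186, 2017.
\bibitem{ksmt} F.~Brau{\ss}e, K.~Korovin, M.~V. Korovina, and N.~Th. M\"uller. The ksmt calculus is a $\delta$-complete decision procedure for non-linear constraints. In \emph{CADE}, 2021.
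\bibitem{Brent} R.~P. Brent. Fast multiple-precision evaluation of elementary functions. \emph{J. ACM}, 23, 1976.
\bibitem{Chirka} E.~M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.
\bibitem{Cl} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{DL} L.~M. Delves and J.~N. Lyness. A numerical method for locating the zeros of an analytic function. \emph{Math. Comp.}, 21, 1967.
\bibitem{vdD} L.~van den Dries. A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.}, 15, 1986.
\bibitem{GV} A.~Gabrielov and N.~Vorobjov. Complexity of computations with Pfaffian and Noetherian functions. In \emph{Normal Forms, Bifurcations and Finiteness Problems in Differential Equations}. Kluwer, 2004.
\bibitem{GAC} S.~Gao, J.~Avigad, and E.~M. Clarke. $\delta$-Complete decision procedures for satisfiability over the reals. In \emph{IJCAR}, 2012.
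\bibitem{GAC2} S.~Gao, J.~Avigad, and E.~M. Clarke. $\delta$-Decidability over the reals. In \emph{LICS}, 2012.
\bibitem{dReal} S.~Gao, S.~Kong, and E.~M. Clarke. dReal: An SMT solver for nonlinear theories over the reals. In \emph{CADE}, 2013.
\bibitem{KST} A.~Kawamura, F.~Steinberg, and H.~Thies. Parameterized complexity for uniform operators on multidimensional analytic functions and ODE solving. In \emph{WoLLIC}, 2018.
\bibitem{Kh} A.~G. Khovanskii. \emph{Fewnomials}. Amer. Math. Soc., 1991.
\bibitem{Ko} K.-I. Ko. \emph{Complexity Theory of Real Functions}. Birkh\"auser, 1991.
\bibitem{MW} A.~Macintyre and A.~J. Wilkie. On the decidability of the real exponential field. In \emph{Kreiseliana}. A K Peters, 1996.
\bibitem{Mei} A.~Meiburg. $\exists\R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.
\bibitem{Pan} V.~Y. Pan. Univariate polynomials: Nearly optimal algorithms for numerical factorization and root-finding. \emph{J. Symbolic Comput.}, 33, 2002.
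\bibitem{Ren87} J.~Renegar. On the worst-case arithmetic complexity of approximating zeros of polynomials. \emph{J. Complexity}, 3, 1987.
\bibitem{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, I--III. \emph{J. Symbolic Comput.}, 13, 1992.
\bibitem{Ren92b} J.~Renegar. On the computational complexity of approximating solutions for real algebraic formulae. \emph{SIAM J. Comput.}, 21, 1992.
\bibitem{Yo} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.}, 264, 1983.
\end{thebibliography}
\end{document}
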